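\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Optimal mixing rates for rough shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\alpha\in(0,1)$ we determine how fast a $C^\alpha$ shear flow can mix a passive scalar. The optimal rate in $H^{-1}$ is $t^{-1/\alpha}(\log t/\log\log t)^{1/2}$. Among the flows that enhance dissipation at the best possible rate it is $t^{-1/\alpha}(\log t)^{1/2}$, and such flows also realize every slower power of $t$. We find the optimal rate in all other negative Sobolev norms as well. Generic flows reach only half of the exponent $1/\alpha$, which answers a question of Galeati and Gubinelli.
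\end{abstract}

\maketitle

\section{Introduction}
We study a scalar $f=f(t,x,y)$ on the torus $\T^2$, transported by a shear flow $u=u(y):\T\to\R$ and diffusing with coefficient $\nu\geq0$:
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tf+u\,\partial_xf=\nu\Delta f,\\
f(0)=f^{in},\qquad \int_\T f^{in}(x,y)\dd x=0.
\end{cases}
\end{equation}
Our question is how fast the \emph{inviscid mixing} can be when $u$ is H\"older continuous, and how it is constrained by the \emph{enhanced dissipation} of the same flow.

We say that $u$ \emph{mixes at rate} $\rho$ if there is $C>0$ such that all solutions with $\nu=0$ satisfy
\begin{equation}\label{eq:mix}
\norm{f(t)}_{L^2_xH^{-1}_y}\leq C\rho(t)\norm{f^{in}}_{L^2_xH^1_y},\qquad t\geq3.
\end{equation}
For $u\in C^\alpha(\T)$, the best dissipation estimate that can hold \cite{CZD,GG} is
\begin{equation}\label{eq:ED}
\norm{f(t)}_{L^2}\leq C\e^{-\eps\nu^{\frac{\alpha}{\alpha+2}}t}\norm{f^{in}}_{L^2},\qquad t\geq0,\quad \nu\in(0,\tfrac12],
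\end{equation}
with $C,\eps>0$ depending only on $u$. We call $u\in C^\alpha(\T)$ \emph{sharply $\alpha$-H\"older} if $\osc_Ju\geq c|J|^\alpha$ for some $c>0$ and all intervals $J$ with $|J|\leq1$.

For a dense set of $\alpha$, Colombo, Coti Zelati and Widmayer \cite{CCZW} constructed sharply $\alpha$-H\"older flows that satisfy \eqref{eq:ED} and mix at the sharp rate $t^{-1}$. The decay $t^{-1/\alpha}$ suggested by scaling appears for their flows along a special sequence of times. We show that it can be achieved at all times up to a logarithmic factor, and we identify this factor exactly.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, and set
\[
\rho_1(t)=t^{-\frac1\alpha}\Big(\frac{\log t}{\log\log t}\Big)^{\frac12},\qquad
\rho_2(t)=t^{-\frac1\alpha}(\log t)^{\frac12}.
\]
\begin{enumerate}
\item The optimal mixing rate in $C^\alpha(\T)$ is $\rho_1$:
\begin{enumerate}
\item there exists $u\in C^\alpha(\T)$ that mixes at rate $\rho_1$;
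\item for every $u\in C^\alpha(\T)$ and every nonzero $f^{in}\in L^2_xH^1_y$, the solution of \eqref{eq:main} with $\nu=0$ satisfies, with $\rho=\rho_1$,
\begin{equation}\label{eq:sharp}
\limsup_{t\to\infty}\ \rho(t)^{-1}\norm{f(t)}_{L^2_xH^{-1}_y}>0.
\end{equation}
\end{enumerate}
\item The optimal mixing rate in $C^\alpha(\T)$ subject to \eqref{eq:ED} is $\rho_2$:
\begin{enumerate}
\item there exists a sharply $\alpha$-H\"older $u$ that satisfies \eqref{eq:ED} and mixes at rate $\rho_2$;
\item for every $u\in C^\alpha(\T)$ that satisfies \eqref{eq:ED} and every nonzero $f^{in}\in L^2_xH^1_y$, the bound \eqref{eq:sharp} holds with $\rho=\rho_2$.
\end{enumerate}
\item For every $\gamma\in(0,1/\alpha)$ there exists a sharply $\alpha$-H\"older $u$ that satisfies \eqref{eq:ED}, mixes at rate $\rho(t)=t^{-\gamma}$, and obeys \eqref{eq:sharp} with this $\rho$ for $f^{in}=\cos x$.
\end{enumerate}
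\end{theorem}

\begin{remark}
The upper bounds are proved for each Fourier mode $k$ in $x$, with $\rho(|k|t)$ in place of $\rho(t)$. For $\rho_1$, $\rho_2$ and $t^{-\gamma}$ with $\gamma\geq1$, one may therefore use the norm $H^{-1}_xH^1_y$ on the right of \eqref{eq:mix}, as in \cite{CCZW}. The special times of \cite{CCZW} show that the upper limit in (1b) and (2b) cannot be replaced by a lower limit.
\end{remark}

In particular, no $C^\alpha$ shear mixes at rate $t^{-1/\alpha}$, and no $C^\alpha$ shear is optimal for both mixing and dissipation. The logarithm occurs only at the Sobolev index $1$.

\begin{theorem}\label{thm:s}
The flow of Theorem~\ref{thm:main}(2a) can be chosen so that, for all intervals $J\subset\T$,
\begin{equation}\label{eq:vdc}
\Big|\int_J\e^{itu(y)}\dd y\Big|\leq Ct^{-\frac1\alpha}\log\big(2+|J|t^{\frac1\alpha}\big),\qquad t>0,
\end{equation}
and so that for every $s>0$ with $s\neq1$ the inviscid solutions satisfy
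\begin{equation}\label{eq:mixs}
\norm{f(t)}_{L^2_xH^{-s}_y}\leq C_s\,t^{-\frac{\min\{s,1\}}\alpha}\norm{f^{in}}_{L^2_xH^s_y},\qquad t\geq3.
\end{equation}
For no $u\in C^\alpha(\T)$ is the left-hand side $o(t^{-\min\{s,1\}/\alpha})$ when $f^{in}=\cos x$.
\end{theorem}

The logarithm also disappears in the larger Besov class $B^\alpha_{1,\infty}$. In either class the optimal flows are exceptional. Below, ``almost every'' is meant in the sense of prevalence \cite{HSY}, and $C^\alpha=B^\alpha_{\infty,\infty}$.

\begin{theorem}\label{thm:besov}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item There exists a bounded $u\in B^\alpha_{1,\infty}(\T)$ that mixes at rate $t^{-1/\alpha}$. No flow in this class mixes at a rate $o(t^{-1/\alpha})$.
\item Let $p,q\in[1,\infty]$. For almost every $u\in B^\alpha_{p,q}(\T)$, the inviscid solution with $f^{in}=\cos x$ satisfies
\[
\limsup_{t\to\infty}t^\gamma\norm{f(t)}_{L^2_xH^{-s}_y}=\infty\qquad\text{for all }\gamma>\tfrac1{2\alpha}\text{ and }s>0.
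\]
\end{enumerate}
\end{theorem}

\subsection{Context of the results}
A standard heuristic pairs the mixing rate $t^{-1/\beta}$ with the dissipation rate $\nu^{\beta/(\beta+2)}$. It is consistent with what is known for smooth shears \cite{BCZ}, and weaker general implications are proved in \cite{CZDE,FI}. For rough shears, Wei \cite{Wei} gave a criterion for \eqref{eq:ED} and verified it for Weierstrass functions; see \cite{RR} for shears of negative regularity. The examples of \cite{CCZW} show that \eqref{eq:ED} is compatible with the mixing exponent $1$. By Theorem~\ref{thm:main}, the sharp power rates $t^{-\gamma}$, $\gamma>0$, compatible with \eqref{eq:ED} in $C^\alpha$ are precisely those with $\gamma<1/\alpha$.

The closest subsequent work is that of Galeati and Gubinelli \cite{GG}. They proved that almost every $u\in B^\alpha_{p,q}$ mixes from $H^{1/2}$ to $H^{-1/2}$ at every rate $t^{-\gamma}$ with $\gamma<1/(2\alpha)$. They left open whether a generic $u\in B^\alpha_{1,\infty}$ satisfies \eqref{eq:mix} with $\rho(t)=t^{-1/\alpha}$. Theorem~\ref{thm:besov}(2) gives a negative answer. Combined with their result, it shows that the generic exponent is $1/(2\alpha)$ for all $s\geq1/2$. Theorem~\ref{thm:s} attains their endpoint at $s=1/2$ with a deterministic flow.

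Oscillatory integrals with deterministic H\"older phases were studied by Leclerc \cite{Lec} and by Leclerc, Sabri and Sahlsten \cite{LSS}. The latter obtain decay $t^{-c/\alpha}$ for sufficiently lacunary Weierstrass functions, and show that the order $1/\alpha$ of the exponent is optimal. Their bound is uniform over all Fourier coefficients of $\e^{itu}$, which forces $c\leq1/2$. To our knowledge, no exponent above $\max\{1,1/(2\alpha)\}$ was previously available in \eqref{eq:mix} for a $C^\alpha$ flow, and the known lower bounds \cite{CCZW,GG} did not exclude the rate $t^{-1/\alpha}$.

Finally, \eqref{eq:vdc} implies $|\int_J\e^{itu}|\lesssim|J|^\theta t^{-(1-\theta)/\alpha}$ for every $\theta\in(0,1]$. Thus $u$ is $(\theta,(1-\theta)/\alpha)$-irregular in the sense of Catellier and Gubinelli \cite{CG}, and its H\"older exponent is exactly the critical one of \cite{GG2}.

\subsection*{Perspectives}
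We do not determine the optimal rate in the intermediate classes $B^\alpha_{p,\infty}$, $1<p<\infty$. It would also be interesting to know whether our mixing estimates persist uniformly for small $\nu>0$.

\subsection{About the proof}
The integral $\int_J\e^{itu}$ is the Fourier transform of the occupation measure of $u$ on $J$, that is, of the distribution of its values \cite{GH}. We construct these measures first and then read off $u$. As in \cite{CCZW}, each step replaces a monotone piece by an oscillating one with the same distribution. There the densities are characteristic functions, whose jumps cause the rate $t^{-1}$. Our densities vanish to order $1/\alpha-1$ at the ends of their supports. They overlap in such a way that the singularities of consecutive oscillations telescope (Lemma~\ref{lem:refine}).

If the overlap is $K$-fold, about $n=\log t/\log K$ generations matter at time $t$. Each contributes $t^{-1/\alpha}$ to the primitive of $\e^{itu}$, except for those of height near $1/t$, which contribute $Kt^{-1/\alpha}$. A reflection symmetry makes the contributions almost orthogonal, so that the total is $(\sqrt n+K)t^{-1/\alpha}$. Constant $K$ gives $\rho_2$, and $K\approx\sqrt n$ gives $\rho_1$.

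The lower bounds show that this balance is forced. Each local maximum of a H\"older function creates a singularity in a localized occupation measure, and these can be detected by orthogonal test functions. If local maxima are scarce over a long range of scales, then $u$ is nearly piecewise monotone there and mixes poorly. We count maxima with the Cartesian tree \cite{Vui} of $u$, using the distinction between light and heavy children from \cite{ST}. For the dissipation estimate we rely on Wei's criterion.

\subsection{Notation}
We write $\T=\R/2\pi\Z$ and fix
\[
r=1/\alpha>1,\qquad\text{and an integer }N>r+1.
\]
The symbols $\lesssim$ and $\approx$ hide constants that depend on $\alpha$, and on $s$, $\gamma$ or a given flow or datum where these occur. They never depend on $t$ or on the parameters $K$, $K_m$ below. On $\R$ we set $\widehat g(t)=\int\e^{itz}g(z)\dd z$, and likewise for measures.

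For $\nu=0$ the Fourier modes in $x$ are $f_k(t)=\e^{-iktu}f_k^{in}$, $k\neq0$. Since $H^s(\T)$ is an algebra for $s>1/2$,
\begin{equation}\label{eq:reduce}
\norm{f_k(t)}_{H^{-s}}\lesssim\norm{\e^{i|k|tu}}_{H^{-s}}\norm{f_k^{in}}_{H^s},\qquad s>1/2.
\end{equation}
For $f^{in}=\cos x$ and any $s>0$ we have
\begin{equation}\label{eq:cos}
\norm{f(t)}_{L^2_xH^{-s}_y}\approx\norm{\e^{itu}}_{H^{-s}}\gtrsim\Big|\int_\T\e^{itu}\dd y\Big|.
\end{equation}
Given $u$ and $t$, we put $F(y)=\int_0^y\e^{itu}$ for $y\in[0,2\pi]$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\int_\T\e^{itu}\varphi\dd y=F(2\pi)\varphi(0)-\int_0^{2\pi}F\varphi'\dd y,\qquad
\norm{\e^{itu}}_{H^{-1}}\lesssim|F(2\pi)|+\norm F_{L^2}.
\end{equation}

\section{Construction of the shear flows}\label{sec:constr}

\subsection{Preliminaries}
For a function $g$ on $\R$ let $\Delta_hg=g(\cdot+h)-g$. For $s\in\{r,r+1\}$ set
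\[
[g]_s=\sup_{h>0}h^{-s}\norm{\Delta_h^Ng}_{L^1},\qquad \norm g_{B^s}=\norm g_{L^1}+[g]_s,\qquad [g]=[g]_r.
\]
Then $B^s$ is the Besov space $B^s_{1,\infty}(\R)$. We use the following standard facts \cite{Tri}. The space $B^s$ is an algebra and contains $C^N_c(\R)$. We have $B^{r+1}\subset B^r\subset C^\theta$ for $\theta=\frac12\min\{r-1,1\}$. The homogeneous Littlewood--Paley blocks satisfy $\norm{P_jg}_{L^1}\lesssim2^{-jr}[g]$ for $j\in\Z$. Moreover,
\begin{equation}\label{eq:fourier}
|\widehat g(t)|\leq2^{-N}\norm{\Delta^N_{\pi/t}g}_{L^1}\lesssim t^{-r}[g],\qquad t>0,
\end{equation}
and $[g]$ is invariant under the rescalings
\begin{equation}\label{eq:rescale}
g\mapsto\eps^{1-r}g(a+\eps\,\cdot),\qquad a\in\R,\quad\eps>0.
\end{equation}
Fix a smooth cutoff $\eta$ supported in $Q=[-N-1,N+2]$ and equal to $1$ on $[-N,N+1]$.

\begin{lemma}\label{lem:split}
Every $g\in B^r$ can be written as $g=g^\flat+g^\sharp$, where
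\[
\norm{g^\sharp}_{B^r}\lesssim[g],\qquad\norm{g^\flat}_{C^N(Q)}\lesssim[g]+\norm g_{L^\infty(0,1)}.
\]
In particular, $\norm{\eta g}_{C^\theta}\lesssim\norm{\eta g}_{B^r}\lesssim[g]+\norm g_{L^\infty(0,1)}$.
\end{lemma}

\begin{proof}
Let $g^\sharp=\sum_{j>0}P_jg$ and $g^\flat=g-g^\sharp$. Summing the blocks gives $\norm{g^\sharp}_{L^1}\lesssim[g]$. Also $[g^\sharp]\lesssim[g]$, because $g^\flat$ is the convolution of $g$ with a fixed integrable kernel. By Bernstein's inequality,
\[
\norm{\partial^Ng^\flat}_{L^\infty}\lesssim\sum_{j\leq0}2^{j(N+1-r)}[g]\lesssim[g].
\]
Since $|g^\flat|\leq|g|+C[g]$, the Taylor polynomial of $g^\flat$ of degree $N-1$ at $0$ is bounded on $(0,1)$ by a multiple of $[g]+\norm g_{L^\infty(0,1)}$. All norms on such polynomials are equivalent, and the claim follows from Taylor's formula.
\end{proof}

For $s>0$ let $\phi_s$ be the probability density on $(0,1)$ proportional to $(z(1-z))^{s-1}$, extended by zero, and let $\beta_s(z)=\int_{-\infty}^z\phi_s$. Near a singularity of type $z_+^s$, the $N$-th difference is $O(h^N(|z|+h)^{s-N})$. This has integral $O(h^{s+1})$ when $s\leq r$. Hence
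\begin{equation}\label{eq:beta}
\phi_r\in B^r,\qquad[\beta_{r-1}]<\infty,\qquad\eta\beta_{r-1}\in B^r,\qquad\eta\beta_r\in B^{r+1}.
\end{equation}

\subsection{Refinement of a density}
For a compact interval $X$ let $d_X(z)=\dist(z,\R\setminus X)$. Given $A\geq1$, a \emph{profile on $X$} is a function $L\in B^r$, together with a number $\lambda\in[A^{-1},A^2]$, such that
\begin{equation}\label{eq:profile}
\lambda d_X^{r-1}\leq L\leq A\lambda d_X^{r-1}\quad\text{on }\R,\qquad[L]\leq A\lambda.
\end{equation}
The rescalings \eqref{eq:rescale} map profiles to profiles with the same $\lambda$. The next lemma is the main step of the construction. We write $\omega(\tau)=\min\{\tau^{r-1},\tau^{-1}\}$.

\begin{lemma}\label{lem:refine}
There are $A$ and $K_0$, depending only on $\alpha$, such that $\phi_r$ is a profile and the following holds. Let $L$ be a profile on $X=[a,b]$ and let $K\geq K_0$ be an integer. Then there are an increasing sequence $(z_j)_{j\in\Z}$ with limits $a$ and $b$, profiles $S_j$ on $X_j=[z_j,z_{j+K+1}]$, and profiles $R_j$ on $[z_j,z_{j+1}]$, such that, with $M_j=2S_j+R_j$,
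\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} $\sum_jM_j=L$ and $R_j\leq M_j/2$;
\item\label{P2} $|X_j|\approx K^{-1/(r-1)}d_X(z_j)$;
\item\label{P3} $\int M_j\gtrsim\int_{z_j}^{z_{j+1}}L$;
\item\label{P4} $\big|\sum_{i\geq j}\widehat M_i(t)\big|\lesssim t^{-r}\big(1+K\omega(t|X_j|)\big)$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we take $X=[0,1]$. In Steps 1--3 the implicit constants do not depend on $A$, provided that $K_0$ is large in terms of $A$. We fix $A$ at the end of Step 3.

\medskip\noindent\textbf{Step 1: the partition of unity.}
Let $w=(\lambda/K)^{1/(r-1)}$, which is as small as we wish when $K_0$ is large. Put
\[
\sigma(\tau)=\frac1{1+\e^{-\tau}},\qquad z_j=\sigma(jw/K),\qquad d_j=d_X(z_j),\qquad\eps_j=z_{j+K}-z_j.
\]
We have $\sigma'=\sigma(1-\sigma)$ and $|(\log\sigma')'|\leq1$. So the increments $z_{i+1}-z_i$, $j\leq i\leq j+K$, are within a factor $2$ of each other and are comparable to $wd_j/K$. In particular,
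\begin{equation}\label{eq:eps}
|X_j|\approx\eps_j\approx wd_j,\qquad K\eps_j^{r-1}\approx\lambda d_j^{r-1}.
\end{equation}
Define
\[
\Theta=\Big(1-\frac1K\Big)\beta_r+\frac1K\beta_{r-1},\qquad
\Theta_j(z)=\Theta\Big(\frac{z-z_j}{\eps_j}\Big),\qquad M_j=L\,(\Theta_j-\Theta_{j+1}).
\]
On $(0,1)$, the functions $\Theta_j$ tend to $0$ as $j\to\infty$ and to $1$ as $j\to-\infty$. Thus
\begin{equation}\label{eq:telescope}
\sum_{i\geq j}M_i=L\Theta_j,\qquad\sum_{i\in\Z}M_i=L.
\end{equation}

\medskip\noindent\textbf{Step 2: one element of the partition.}
Fix $j$ and let $\chi(z)=(\Theta_j-\Theta_{j+1})(z_j+\eps_jz)$. Then
\[
\chi(z)=\Theta(z)-\Theta(\zeta),\qquad\zeta=\frac{z-p}{1+q-p},
\]
where $p=(z_{j+1}-z_j)/\eps_j$ and $q=(z_{j+K+1}-z_{j+K})/\eps_j$ lie in $[\frac1{2K},\frac2K]$. The affine function $K(z-\zeta)$ has bounded coefficients. Evaluating it at $0$ and $1+q$ shows that it is comparable to $1$ on $[0,1+q]$. We claim that
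\begin{equation}\label{eq:chi}
\chi\approx K^{-1}d_{[0,1+q]}^{r-1},\qquad\norm\chi_{B^r}\lesssim K^{-1}.
\end{equation}
Outside $[0,1+q]$ the function $\chi$ vanishes. For $0<z\leq2/3$ we have
\[
\beta_s(z)-\beta_s(\zeta)\approx z^s-\zeta_+^s\approx z^{s-1}\min\{z,K^{-1}\}
\]
for $s\in\{r-1,r\}$, and therefore
\[
\chi(z)\approx z^{r-2}(z+K^{-1})\min\{z,K^{-1}\}\approx K^{-1}z^{r-1}.
\]
For $2/3\leq z<1+q$ the same computation applies to $\chi(z)=\Theta(1-\zeta)-\Theta(1-z)$, since $1-\zeta\approx1+q-z$ and $1-\zeta\leq2/3$. This proves the first part of \eqref{eq:chi}.

For the second part, $\beta_{r-1}(z)-\beta_{r-1}(\zeta)$ is supported in $[0,2]$ and is bounded in $B^r$ by \eqref{eq:beta}. Moreover,
\[
\beta_r(z)-\beta_r(\zeta)=\eta(z)(z-\zeta)\int_0^1\phi_r\big(\zeta+\tau(z-\zeta)\big)\dd\tau.
\]
The argument of $\phi_r$ is affine in $z$ with slope comparable to $1$, so this function has norm $O(1/K)$ in $B^r$.

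\medskip\noindent\textbf{Step 3: the new profiles.}
The function $g(z)=d_j^{1-r}L(z_j+d_jz)$ satisfies $g(0)\geq\lambda$. By \eqref{eq:profile} and Lemma~\ref{lem:split}, $\norm g_{C^\theta([0,1])}\lesssim A\lambda$. The interval $X_j$ corresponds to $0\leq z\lesssim w$. Once $Aw^\theta$ is small, we obtain
\begin{equation}\label{eq:flat}
\tfrac12L(z_j)\leq L\leq2L(z_j)\qquad\text{on }X_j.
\end{equation}
Set
\[
\lambda_j=\frac{L(z_j)}{K\eps_j^{r-1}},\qquad\widetilde L(z)=\eps_j^{1-r}L(z_j+\eps_jz).
\]
By \eqref{eq:profile} and \eqref{eq:eps}, $1\lesssim\lambda_j\lesssim A$. Take $K_0\geq A^3$, so that $[\widetilde L]=[L]\leq K$. By \eqref{eq:flat}, $\widetilde L\leq2K\lambda_j$ on $(0,1)$. Lemma~\ref{lem:split}, \eqref{eq:chi} and \eqref{eq:flat} now give
\begin{equation}\label{eq:Mj}
M_j\approx\lambda_jd_{X_j}^{r-1},\qquad[M_j]=[\widetilde L\chi]\lesssim\norm{\eta\widetilde L}_{B^r}\norm\chi_{B^r}\lesssim\lambda_j.
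\end{equation}
With $\delta_j=z_{j+1}-z_j$, define
\[
R_j(z)=c\lambda_j\delta_j^{r-1}\phi_r\Big(\frac{z-z_j}{\delta_j}\Big),\qquad S_j=\tfrac12(M_j-R_j).
\]
Since $d_{[z_j,z_{j+1}]}\leq d_{X_j}$, a small $c=c(\alpha)>0$ ensures that $R_j\leq M_j/2$. Hence there are $c_1,C_1>0$, independent of $A$, such that each $G\in\{S_j,R_j\}$, with support $Y$, satisfies
\[
c_1\lambda_jd_Y^{r-1}\leq G\leq C_1\lambda_jd_Y^{r-1},\qquad[G]\leq C_1\lambda_j.
\]
Because $1\lesssim\lambda_j\lesssim A$, we may fix $A$ so large that $A\geq C_1/c_1$, that $c_1\lambda_j\in[A^{-1},A^2]$ always holds, and that $\phi_r$ is a profile. Then $S_j$ and $R_j$ are profiles with parameter $c_1\lambda_j$.

From now on constants may depend on $A$. Properties \ref{P1} and \ref{P2} follow from \eqref{eq:telescope} and \eqref{eq:eps}. Property \ref{P3} follows from \eqref{eq:flat} and $\int M_j\approx\lambda_j\eps_j^r\approx L(z_j)\delta_j$.

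\medskip\noindent\textbf{Step 4: the partial sums.}
By \eqref{eq:telescope}, \eqref{eq:fourier} and scaling, \ref{P4} follows from
\begin{equation}\label{eq:step}
\norm{\Delta_h^N(\widetilde L\Theta)}_{L^1}\lesssim h^r\big(1+K\min\{h,h^{1-r}\}\big),
\end{equation}
applied with $h=\pi/(t\eps_j)$. We have $[\widetilde L]\lesssim1$ and
\[
0\leq\widetilde L(z)\lesssim(d_j/\eps_j+|z|)^{r-1}\lesssim K+|z|^{r-1}.
\]
Outside $[-Nh,1]$, the difference $\Delta_h^N(\widetilde L\Theta)$ equals $0$ or $\Delta_h^N\widetilde L$, so this region contributes $O(h^r)$. If $h\geq1$, the interval $[-Nh,1]$ contributes $O(h(K+h^{r-1}))$, as required. If $h\leq1$, its contribution involves only values on $[-N,N+1]$. There, by Lemma~\ref{lem:split},
\[
\widetilde L\Theta=\Big(1-\frac1K\Big)(\eta\widetilde L^\flat)(\eta\beta_r)+\frac1K(\eta\widetilde L^\flat)(\eta\beta_{r-1})+\widetilde L^\sharp\,\eta\Theta,
\]
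with $\norm{\eta\widetilde L^\flat}_{B^{r+1}}\lesssim K$ and $\norm{\widetilde L^\sharp}_{B^r}\lesssim1$. By \eqref{eq:beta}, the first term is $O(K)$ in $B^{r+1}$ and the other two are $O(1)$ in $B^r$. The contribution is $O(Kh^{r+1}+h^r)$, which proves \eqref{eq:step}.
\end{proof}

\subsection{The limiting flow}
Let $K_0\leq K_1\leq\dots$ be integers. A \emph{cell} is a compact interval $I\subset[0,2\pi]$ with an orientation, ascending or descending, and a profile $L_I$ on an interval $X_I$ such that $|I|=\int L_I$. Thus $|I|\approx|X_I|^r$. Let $v_I:I\to X_I$ be the homeomorphism, increasing or decreasing according to the orientation, that pushes Lebesgue measure forward to $L_I\dd z$.

Generation $0$ consists of the ascending cell $[0,\pi]$ and the descending cell $[\pi,2\pi]$. Both carry the profile $b^{r-1}\phi_r(\cdot/b)$, where $b=\pi^\alpha$.

Let $I$ be an ascending cell of generation $m$, and apply the construction of Lemma~\ref{lem:refine} to $L_I$ with $K=K_m$. Divide the interior of $I$ into consecutive \emph{blocks} $[y_j,y_{j+1}]$, $j\in\Z$, of lengths $\int M_j$. Divide the $j$-th block into three cells of generation $m+1$, the \emph{children} of $I$ in this block. From left to right they are:
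\begin{itemize}
\item an ascending and a descending cell, both with profile $S_j$, called \emph{twins};
\item an ascending cell with profile $R_j$, called a \emph{link}.
\end{itemize}
Along the block, the associated maps go from $z_j$ up to $z_{j+K+1}$, back to $z_j$, and then up to $z_{j+1}$. A descending cell is divided by the mirror image of this rule, with all orientations reversed.

We record some geometric facts, using the notation of an ascending cell. By \ref{P3} and \eqref{eq:profile},
\begin{equation}\label{eq:time}
y_j-y_i\gtrsim\int_{z_i}^{z_j}L_I\gtrsim(z_j-z_i)^r,\qquad-\infty\leq i<j\leq\infty,
\end{equation}
where infinite indices denote the endpoints of $I$ and $X_I$. Put $\kappa=\frac1{2(r-1)}$. After enlarging $K_0$, every child $I'$ in the $j$-th block satisfies
\begin{equation}\label{eq:shrink}
|X_{I'}|\leq|X_j|\leq K_m^{-\kappa}d_{X_I}(z_j)\leq\tfrac12d_{X_I}(z_j),\qquad|I'|\leq\dist(I',\partial I).
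\end{equation}
The first part is \ref{P2}. For the second, $|I'|\lesssim K_m^{-r/(r-1)}d_{X_I}(z_j)^r$, whereas $\dist(I',\partial I)\gtrsim d_{X_I}(z_j)^r$ by \eqref{eq:time}. We now fix $K_0$. Cells of generation $m$ have $|I|+|X_I|\lesssim2^{-m}$, and they cover $[0,2\pi]$ except for the countably many endpoints of earlier cells.

Define $u_m=v_I$ on each cell $I$ of generation $m$, and $u_m=u_{m-1}$ at the remaining points.

\begin{lemma}\label{lem:limit}
The functions $u_m$ converge uniformly to a function $u\in C^\alpha(\T)$ with $u\geq0$ and $u(0)=0$. For every cell $I$,
\begin{equation}\label{eq:occupation}
\int_I\e^{itu}\dd y=\widehat{L_I}(t).
\end{equation}
On a pair of twins, reflection about the common endpoint preserves $u$ and maps the descendants of one twin to those of the other.
\end{lemma}

\begin{proof}
Let $I$ have generation $m$ and let $n\geq m$. Then $u_n(I)\subset X_I$, which gives uniform convergence. Also $u_n=v_I$ on $\partial I$. By \ref{P1}, $u_n$ pushes Lebesgue measure on $I$ forward to $L_I\dd z$, and \eqref{eq:occupation} follows in the limit. The symmetry holds at each generation by construction.

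To prove H\"older continuity, we first show that
\begin{equation}\label{eq:endpoint}
|u(y)-u(\bar y)|\lesssim|y-\bar y|^\alpha\qquad\text{for }y\in I,\ \bar y\in\partial I.
\end{equation}
We may assume that $I$ is ascending and $y\in[y_j,y_{j+1}]$, so that $u(y)\in X_j$. By \eqref{eq:shrink},
\[
0\leq u(y)-z_{-\infty}\leq2(z_j-z_{-\infty}),\qquad0\leq z_\infty-u(y)\leq2(z_\infty-z_{j+1}).
\]
Now \eqref{eq:time} gives \eqref{eq:endpoint}.

It remains to consider $y<y'$ in a common cell of generation $0$. Let $I$ be the last cell containing both, say ascending. If one of the points is in $\partial I$, we use \eqref{eq:endpoint}. Otherwise they lie in blocks with indices $i\leq j$, but not in a common child. If $i=j$, we apply \eqref{eq:endpoint} to at most three children. If $i<j$, we do so on each of $[y,y_{i+1}]$ and $[y_j,y']$, and we use \eqref{eq:time} on $[y_{i+1},y_j]$. In all cases $|u(y)-u(y')|\lesssim|y-y'|^\alpha$. Finally, $u(0)=u(2\pi)=0$.
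\end{proof}

\section{Inviscid mixing properties}\label{sec:upper}
This section contains the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:s}.

\begin{proposition}\label{prop:upper}
Let $u$ be the flow of Section~\ref{sec:constr}, and let $t\geq3$.
\begin{enumerate}
\item If $K_m=K_0+\lfloor\sqrt m\rfloor$, then $\norm{\e^{itu}}_{H^{-1}}\lesssim\rho_1(t)$.
\item If $K_m=K_0$ for all $m$, then $\norm{\e^{itu}}_{H^{-1}}\lesssim\rho_2(t)$. Moreover, $u$ satisfies \eqref{eq:vdc}, it is sharply $\alpha$-H\"older, and
\begin{equation}\label{eq:Hs}
\norm{\e^{itu}}_{H^{-s}}\lesssim t^{-r\min\{s,1\}},\qquad s>1/2,\quad s\neq1.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Preliminaries}
Fix $t>0$. Let $I$ be a cell of generation $m$, let $\bar y\in\partial I$, and let $y'$ be an endpoint of a child in the $j$-th block of $I$. By \eqref{eq:occupation} and \eqref{eq:fourier}, the increment of $F$ across any cell is $O(t^{-r})$. Together with \ref{P4}, this gives
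\begin{equation}\label{eq:increment}
|F(y')-F(\bar y)|\lesssim t^{-r}\big(1+K_m\omega(t|X_j|)\big).
\end{equation}
For $y$ outside a countable set, let $I_m(y)$ be the cell of generation $m$ containing $y$. Let $F_m(y)$ be the average of the values of $F$ at the two endpoints of $I_m(y)$, and put $D_m=F_{m+1}-F_m$. Then
\begin{equation}\label{eq:decomp}
F=F_0+\sum_{m<n}D_m+(F-F_n),\qquad|F_0|+|F(2\pi)|\lesssim t^{-r},\qquad|F-F_n|(y)\leq|I_n(y)|.
\end{equation}
Let $E_l$ be the orthogonal projection in $L^2$ given by averaging over the cells of generation $l$.

\begin{lemma}\label{lem:orth}
For $l\leq m$ we have $\norm{E_lD_m}_{L^2}\leq2^{-(m-l)/2}\norm{D_m}_{L^2}$. Moreover,
\begin{equation}\label{eq:sumD}
\Big\|\sum_{m<n}D_m\Big\|_{L^2}\lesssim t^{-r}(\sqrt n+K_n).
\end{equation}
\end{lemma}

\begin{proof}
Consider twins of generation at most $m$, with common endpoint $c$. By Lemma~\ref{lem:limit}, $F(2c-y)=2F(c)-F(y)$ on their union, and the same identity holds for $F_m$ and $F_{m+1}$. Hence $D_m$ is odd about $c$, and its integral over the pair vanishes.

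Let $I$ have generation $l\leq m$. Discarding the twins of generations $l+1,\dots,m$ in turn, we find that $\int_ID_m=\int_UD_m$, where $U$ is the union of the cells of generation $m$ reached from $I$ through links only. By \ref{P1}, $|U|\leq2^{-(m-l)}|I|$. The first claim follows from the Cauchy--Schwarz inequality.

Since $D_l=E_{l+1}D_l$, we deduce that $|\langle D_l,D_m\rangle|\lesssim2^{-|m-l|/2}\norm{D_l}_{L^2}\norm{D_m}_{L^2}$, and so
\[
\Big\|\sum_{m<n}D_m\Big\|_{L^2}^2\lesssim\sum_{m<n}\norm{D_m}_{L^2}^2.
\]
Let $h_m(y)=|X_j|$, where $j$ indexes the block of $I_m(y)$ containing $y$. By \eqref{eq:shrink}, $h_{m+1}(y)\leq h_m(y)/2$, and therefore $\sum_m\omega(th_m(y))^2\lesssim1$. By \eqref{eq:increment}, $\sum_{m<n}|D_m(y)|^2\lesssim t^{-2r}(n+K_n^2)$. This proves \eqref{eq:sumD}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

\subsubsection{The bounds in $H^{-1}$}
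If all cells of generation $n$ have length $O(t^{-r})$, then \eqref{eq:ibp}, \eqref{eq:decomp} and \eqref{eq:sumD} give
\[
\norm{\e^{itu}}_{H^{-1}}\lesssim t^{-r}(\sqrt n+K_n).
\]
By \eqref{eq:shrink}, these lengths are $O(\prod_{m<n}K_m^{-\kappa r})$. For constant $K_m$ we can take $n\lesssim\log t$, which gives $\rho_2$. For $K_m=K_0+\lfloor\sqrt m\rfloor$ the product is at most $(n!)^{-\kappa r/2}$. We can then take $1\leq n\lesssim\log t/\log\log t$, and $K_n\lesssim\sqrt n$. This gives $\rho_1$.

For the rest of the proof $K_m=K_0$, so the right-hand side of \eqref{eq:increment} is $O(t^{-r})$.

\subsubsection{Proof of \eqref{eq:vdc} and of the sharp H\"older property}
By splitting $J$ and by continuity, we may assume that $J=[y,y']$ lies in a cell of generation $0$, and that $y<y'$ are not endpoints of cells. Let $l$ be the first generation with $I_l(y)\neq I_l(y')$. For $m\geq l$ let $b_m$ be the right endpoint of $I_m(y)$. Then $b_l-y\leq|J|$, and by \eqref{eq:shrink}
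\[
b_{m+1}-y\leq|I_{m+1}(y)|\leq b_m-b_{m+1}.
\]
Thus $b_m-y\leq2^{l-m}|J|$. By \eqref{eq:increment} and $|F'|=1$,
\[
|F(b_l)-F(y)|\lesssim\sum_{m\geq l}\min\{t^{-r},2^{l-m}|J|\}\lesssim t^{-r}\log(2+|J|t^r).
\]
The same bound holds for $|F(y')-F(a_l)|$, where $a_l$ is the left endpoint of $I_l(y')$. Since $I_l(y)$ and $I_l(y')$ have the same parent, $|F(a_l)-F(b_l)|\lesssim t^{-r}$. This proves \eqref{eq:vdc}.

If $t\osc_Ju\leq1$, then $|\int_J\e^{itu}|\geq|J|/2$, and \eqref{eq:vdc} forces $|J|t^r\lesssim1$. Hence $\osc_Ju\gtrsim|J|^\alpha$.

\subsubsection{Proof of \eqref{eq:Hs}}
If $E$ averages over the intervals of a partition of mesh $\delta$, then Poincar\'e's inequality and interpolation give
\begin{equation}\label{eq:poincare}
\norm{\psi-E\psi}_{L^2}\lesssim\delta^\sigma\norm\psi_{H^\sigma},\qquad0\leq\sigma\leq1.
\end{equation}
Let $\norm\varphi_{H^s}\leq1$. Suppose first that $s<1$. Let $A_j$ average over the $2^j$ dyadic intervals of $[0,2\pi]$, and choose $n$ with $2^n\approx t^r$. By \eqref{eq:vdc}, $\norm{A_j\e^{itu}}_{L^\infty}\lesssim2^{j-n}(1+n-j)$ for $j\leq n$. Writing $\varphi=A_0\varphi+\sum_{j=1}^n(A_j-A_{j-1})\varphi+(\varphi-A_n\varphi)$, we obtain
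\[
\Big|\int_\T\e^{itu}\varphi\dd y\Big|\lesssim\sum_{j=0}^n2^{-js}2^{j-n}(1+n-j)+2^{-ns}\lesssim t^{-rs}.
\]
For $s>1$ it suffices to treat $s\leq2$. We have $\norm{D_m}_{L^2}\lesssim t^{-r}$. With $l=\lfloor m/2\rfloor$, Lemma~\ref{lem:orth} and \eqref{eq:poincare} yield
\[
\Big|\int D_m\varphi'\dd y\Big|\leq\norm{E_lD_m}_{L^2}\norm{\varphi'}_{L^2}+\norm{D_m}_{L^2}\norm{\varphi'-E_l\varphi'}_{L^2}\lesssim t^{-r}\big(2^{-m/4}+2^{-m(s-1)/2}\big).
\]
We sum over $m$ and use \eqref{eq:ibp} and \eqref{eq:decomp}. This completes the proof.\qed

\subsection{Prescribed power rates}
Slower flows are obtained by placing copies of the fast one in the gaps of a Cantor set.

\begin{proposition}\label{prop:gamma}
For every $\gamma\in(0,r)$ there is a sharply $\alpha$-H\"older $u$ with $\min u=0$ such that
\[
\norm{\e^{itu}}_{H^{-1}}\lesssim t^{-\gamma}\quad(t\geq3),\qquad|\{u\leq h\}|\gtrsim h^\gamma\quad(0<h\leq1).
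\]
\end{proposition}

\begin{proof}
Let $U$ be the flow of Proposition~\ref{prop:upper}(2), and define $\vartheta\in(0,1/2)$ by $2\vartheta=\vartheta^{\alpha\gamma}$. Form a Cantor set in $[0,2\pi]$ by keeping, at each stage, the two end intervals of relative length $\vartheta$. For each $n\geq0$ there are $2^n$ gaps of length $2\pi(1-2\vartheta)\vartheta^n$. Put $u=0$ on the Cantor set, and
\[
u(y)=|G|^\alpha U\big(2\pi(y-\inf G)/|G|\big)\qquad\text{on each gap }G.
\]
These pieces are uniformly $C^\alpha$ and vanish at the ends of the gaps, so $u\in C^\alpha(\T)$.

Every interval $J\subset[0,2\pi]$ meets some gap in an interval of length $\gtrsim|J|$. Indeed, either the middle third of $J$ lies in a gap, or $J$ contains an interval of the construction of length at least $\vartheta|J|/3$, together with its central gap. So $u$ inherits the sharp H\"older property from $U$.

The intervals kept at stage $n$ have total length $2\pi\vartheta^{n\alpha\gamma}$, and $u\lesssim\vartheta^{n\alpha}$ on them. This gives the bound on $|\{u\leq h\}|$. Finally, choose $n_0$ with $\vartheta^{n_0}\approx t^{-r}$. Applying \eqref{eq:vdc}, rescaled, to the gaps with $n\leq n_0$, we find
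\[
\norm F_{L^\infty}\lesssim\sum_{n\leq n_0}2^nt^{-r}(1+n_0-n)+\sum_{n>n_0}(2\vartheta)^n\lesssim(2\vartheta)^{n_0}\approx t^{-\gamma}.
\]
We conclude by \eqref{eq:ibp}.
\end{proof}

\section{On the sharpness of the decay}\label{sec:lower}
We now turn to arbitrary flows.

\begin{proposition}\label{prop:lower}
Let $u\in C^\alpha(\T)$, and let $f$ solve \eqref{eq:main} with $\nu=0$ and $0\neq f^{in}\in L^2_xH^1_y$. Then \eqref{eq:sharp} holds with $\rho=\rho_1$. If $u$ is sharply $\alpha$-H\"older, it holds with $\rho=\rho_2$.
\end{proposition}

\subsection{Preliminaries}
We first recall the scaling bound, which is essentially contained in \cite{CCZW,GG}. For $u\in B^\alpha_{1,\infty}(\T)$ and $s>0$,
\begin{equation}\label{eq:scaling}
\norm{\e^{itu}}_{H^{-s}}\gtrsim t^{-rs},\qquad t\geq1.
\end{equation}
Indeed, $g=\e^{itu}$ satisfies $\norm{\Delta_hg}_{L^2}^2\leq2t\norm{\Delta_hu}_{L^1}\lesssim th^\alpha$. Averaging over $0<h<1/M$ shows that the frequencies above $M$ contribute $O(tM^{-\alpha})$ to $\norm g_{L^2}^2$. Hence at least half of $\norm g_{L^2}^2$ comes from frequencies $O(t^r)$.

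To go beyond scaling, we use the mass of a measure near the edge of its support. Let $W(\tau)=\min\{\tau^{2N},\tau^{-2}\}$.

\begin{lemma}\label{lem:edge}
Let $\mu$ be a finite positive measure with compact support in $(-\infty,b]$. Then for every $h>0$,
\[
\mu([b-h,b])^2\lesssim\int_0^\infty|\widehat\mu(\tau/h)|^2W(\tau)\dd\tau.
\]
\end{lemma}

\begin{proof}
Let $\Phi(z)=\mu([z,\infty))$ and $G=\Delta_{2h}^{N+1}\Phi$. The function $G$ is bounded and compactly supported. On $(b-2h,b-h)$ we have $|G|=\Phi\geq\mu([b-h,b])$. Moreover, $|\widehat G(t)|=|\e^{2iht}-1|^{N+1}|\widehat\mu(t)|/|t|$. The claim follows from Plancherel's theorem.
\end{proof}

Let $\rho$ be $\rho_1$, $\rho_2$, or $t^{-\gamma}$ with $0<\gamma\leq r$. For a bounded measurable function $g$,
\begin{equation}\label{eq:littleo}
g(t)=o(\rho(t))\quad\Longrightarrow\quad\int_0^\infty|g(\tau T)|^2W(\tau)\dd\tau=o(\rho(T)^2)\quad\text{as }T\to\infty.
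\end{equation}
Indeed, the range $\tau<3/T$ contributes $O(T^{-2N-1})$. On the remaining range we have $\rho(\tau T)\lesssim\rho(T)\max\{1,\tau^{-N}\}$, and dominated convergence applies.

Applying Lemma~\ref{lem:edge} and \eqref{eq:littleo} to the distribution of $-u$, we obtain for continuous $u$ and $0<\gamma\leq r$ that
\begin{equation}\label{eq:level}
|\{u\leq\min u+h\}|\gtrsim h^\gamma\ \text{ for small }h\quad\Longrightarrow\quad\limsup_{t\to\infty}t^\gamma\Big|\int_\T\e^{itu}\dd y\Big|>0.
\end{equation}

\subsection{The tree of local maxima}\label{sec:tree}
In this subsection $u:[0,1]\to\R$ satisfies $|u(y)-u(y')|\leq|y-y'|^\alpha$. We set
\[
\cM(t)=\sup\Big\{\Big|\int_0^1\e^{itu}\varphi\dd y\Big|:\ \varphi\in H^1_0(0,1),\ \norm{\varphi'}_{L^2}\leq1\Big\}\leq1.
\]
Fix $\delta=2^{-n}$, $n\geq1$, and consider the grid $\delta\Z\cap[0,1]$. Rank the interior grid points by the value of $u$, breaking ties once and for all. Rank $0$ and $1$ above all of them.

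Starting from $[0,1]$, split each interval $I$ of length at least $2\delta$ at its highest-ranked interior grid point $y_I$, and repeat with the two children. This produces a finite binary tree. We call the shorter child of $I$ \emph{light}, choosing the left one in case of a tie, and denote its length by $\ell_I$. Sums over $I$ run over the intervals that are split.

\begin{lemma}\label{lem:bessel}
With $T=\frac12\delta^{-\alpha}$, we have
\[
\delta^2\sum_I\ell_I\lesssim\int_0^\infty\cM(\tau T)^2W(\tau)\dd\tau.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_I$ be the continuous function that vanishes outside $I$, equals $1$ at $y_I$, and is affine on both children. Its derivative has mean zero and is constant on each child. So the derivatives $\Lambda_I'$ are mutually orthogonal, and $\norm{\Lambda_I'}_{L^2}^2\leq2/\ell_I$. Let $\mu_I$ be the image of $\Lambda_I\dd y$ under $u$. Bessel's inequality in $H^1_0(0,1)$ gives
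\begin{equation}\label{eq:bessel}
\sum_I\ell_I|\widehat{\mu_I}(t)|^2\leq2\cM(t)^2.
\end{equation}
Each point of $I$ is within $\delta$ of an interior grid point of $I$. Hence $u\leq b:=u(y_I)+\delta^\alpha$ on $I$. On $[y_I-\delta,y_I+\delta]$ we have $u\geq b-2\delta^\alpha$, and the integral of $\Lambda_I$ there is at least $\delta$. Thus $\mu_I([b-1/T,b])\geq\delta$. We apply Lemma~\ref{lem:edge} to each $\mu_I$ and sum, using \eqref{eq:bessel}.
\end{proof}

The next lemma produces light intervals at the scales where $\e^{itu}$ oscillates. For dyadic $\sigma\leq1$ let $\Pi_\sigma$ average over the dyadic intervals of length $\sigma$, and put
\[
V(t,\sigma)=\norm{\e^{itu}-\Pi_\sigma\e^{itu}}_{L^1(0,1)}.
\]

\begin{lemma}\label{lem:window}
For $\delta\leq\ell_-<\ell_+\leq1$, $t>0$ and dyadic $\sigma\leq1$,
\[
V(t,\sigma)\leq4\sum_{I:\ \ell_-<\ell_I\leq\ell_+}\ell_I+2t\ell_-^\alpha+6t\sigma\ell_+^{\alpha-1}.
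\]
\end{lemma}

\begin{proof}
Denote the sum by $\Sigma$. Run the splitting procedure again, but do not split light intervals of length at most $\ell_+$. This gives a partition of $[0,1]$ into such light intervals and intervals of length $\delta$. Let $Z$ be the set of their endpoints, and let $v$ be the piecewise affine interpolant of $u|_Z$. The intervals of the partition that are longer than $\ell_-$ have total length at most $\Sigma$. On the others $|u-v|\leq\ell_-^\alpha$. Hence
\begin{equation}\label{eq:uv}
\norm{\e^{itu}-\e^{itv}}_{L^1}\leq2\Sigma+t\ell_-^\alpha.
\end{equation}

Call a point of $Z\cap(0,1)$ a \emph{peak} if it ranks above both of its neighbours in $Z$. Each point of $Z\cap(0,1)$ is $y_I$ for some $I$. Both endpoints of $I$ rank above $y_I$, since each is $0$, $1$, or the splitting point of an ancestor. If $\ell_I\leq\ell_+$, the light child of $I$ is not split. Then an endpoint of $I$ is a neighbour of $y_I$, and $y_I$ is not a peak.

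Peaks therefore come from intervals both of whose children are longer than $\ell_+$. These are the branching nodes of the subtree of intervals longer than $\ell_+$. The leaves of that subtree have disjoint interiors, so there are at most $1/\ell_+$ peaks.

Between consecutive elements of the set formed by $0$, $1$ and the peaks, the ranks along $Z$ first decrease and then increase. Treating the first and last intervals of the partition separately, we can divide $[0,1]$ into at most $2/\ell_++4\leq6/\ell_+$ intervals, with endpoints in $Z$, on which $v$ is monotone. On such an interval $J$ the variation of $v$ is at most $|J|^\alpha$. By concavity, $\norm{v'}_{L^1}\leq(6/\ell_+)^{1-\alpha}$, so
\[
\norm{\e^{itv}-\Pi_\sigma\e^{itv}}_{L^1}\leq t\sigma\norm{v'}_{L^1}\leq6t\sigma\ell_+^{\alpha-1}.
\]
We combine this with \eqref{eq:uv} and $\norm{1-\Pi_\sigma}_{L^1\to L^1}\leq2$.
\end{proof}

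\subsection{Proof of Proposition~\ref{prop:lower}}
Choose $k\neq0$ and a closed interval $J_0$ on which the continuous function $f_k^{in}$ does not vanish. Multiplication by $1/f_k^{in}$ is bounded on $H^1_0(J_0)$, so
\[
\Big|\int_{J_0}\e^{-iktu}\varphi\dd y\Big|\lesssim\norm{f(t)}_{L^2_xH^{-1}_y}\norm{\varphi'}_{L^2},\qquad\varphi\in H^1_0(J_0).
\]
After an affine change of $y$, and after multiplying $u$ and $t$ by constants, we are in the setting of Section~\ref{sec:tree}. It suffices to rule out each of the following:
\begin{enumerate}[label=(\roman*)]
\item $\cM(t)=o(\rho_1(t))$;
\item $\cM(t)=o(\rho_2(t))$, and $\osc_Ju\geq c|J|^\alpha$ for all intervals $J\subset[0,1]$.
\end{enumerate}
Let $\delta=2^{-n}$ with $n$ large. Put $R=n^2$ in case (i) and $R=1$ in case (ii). We claim that, for some $c_0>0$ independent of $n$,
\begin{equation}\label{eq:V}
V\big((R/\sigma)^\alpha,\sigma\big)\geq c_0\qquad\text{for all dyadic }\sigma\in[\delta,1].
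\end{equation}
Write $t=(R/\sigma)^\alpha$. In case (i), let $\Lambda$ be the sum of the symmetric tent functions of height $1$ on the dyadic intervals of length $\sigma$. The function $\varphi=\Lambda\,\overline{\Pi_\sigma\e^{itu}}$ belongs to $H^1_0(0,1)$ and satisfies $|\varphi'|\leq2/\sigma$. Since $\int\Lambda=1/2$,
\[
\frac12-V(t,\sigma)\leq\Big|\int_0^1\e^{itu}\varphi\dd y\Big|\leq\frac{2\cM(t)}\sigma.
\]
As $t\geq n^{2\alpha}$ is large, $\cM(t)\leq t^{-r}\log t\leq\sigma n^{-2}\log(n^22^n)\leq\sigma/8$. Thus $V(t,\sigma)\geq1/4$.

In case (ii), the oscillation of $tu$ on each dyadic interval of length $\sigma$ lies between $c$ and $1$. By H\"older continuity, this interval contains two subintervals of length $\gtrsim\sigma$ whose images under $\e^{itu}$ are at distance $\gtrsim1$. This proves \eqref{eq:V}.

Choose a power of two $P\geq2$, with $\log P\lesssim\log(2R)$, such that
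\[
2(R/P)^\alpha+6R^\alpha P^{\alpha-1}\leq c_0/2.
\]
This is possible because $\alpha<1$. For each integer $i\geq0$ with $P^{-2i-2}\geq\delta$, apply Lemma~\ref{lem:window} with
\[
\ell_-=P^{-2i-2},\qquad\sigma=P^{-2i-1},\qquad\ell_+=P^{-2i},\qquad t=(R/\sigma)^\alpha.
\]
By \eqref{eq:V}, the lengths $\ell_I$ that lie in $(P^{-2i-2},P^{-2i}]$ add up to at least $c_0/8$. These ranges are disjoint, and there are $\gtrsim n/\log(2R)$ of them. With $T=\frac12\delta^{-\alpha}$, Lemma~\ref{lem:bessel} gives
\[
\int_0^\infty\cM(\tau T)^2W(\tau)\dd\tau\gtrsim T^{-2r}\frac n{\log(2R)}.
\]
The right-hand side is comparable to $\rho_1(T)^2$ in case (i) and to $\rho_2(T)^2$ in case (ii). Both contradict \eqref{eq:littleo}.\qed

\section{Enhanced dissipation}\label{sec:diss}
The viscous statements follow from a characterization of \eqref{eq:ED}. See \cite{GG} for related comparisons between Wei's condition and H\"older roughness.

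\begin{proposition}\label{prop:ED}
A flow $u\in C^\alpha(\T)$ satisfies \eqref{eq:ED} if and only if it is sharply $\alpha$-H\"older.
\end{proposition}

We use the following result of Wei.

\begin{theorem}[{\cite[Theorem 5.1]{Wei}}]\label{thm:wei}
Let $u\in C(\T)$ be real-valued, let $\psi$ be a primitive of $u$ on $\R$, and assume that for some $C_1>0$ and all $\delta\in(0,1)$,
\begin{equation}\label{eq:wei}
\inf_{\bar y,c_1,c_2\in\R}\int_{\bar y-\delta}^{\bar y+\delta}|\psi(y)-c_1-c_2y|^2\dd y\geq C_1\delta^{2\alpha+3}.
\end{equation}
Then there are $C,\eps>0$ such that, whenever $0<\nu\leq|k|/2$, the $k$-th Fourier mode of a solution of \eqref{eq:main} satisfies
\[
\norm{f_k(t)}_{L^2}\leq C\exp\big(-\eps\nu^{\frac\alpha{\alpha+2}}|k|^{\frac2{\alpha+2}}t\big)\norm{f_k^{in}}_{L^2},\qquad t\geq0.
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:ED}]
Let $u$ be sharply $\alpha$-H\"older. The functions $\delta^{-\alpha}(u(\bar y+\delta\,\cdot)-u(\bar y))$, with $\bar y\in\R$ and $\delta\in(0,1)$, lie in a compact subset of $C([-1,1])$ that contains no constant function. The $L^2$ distance from their primitives to the affine functions is therefore bounded below. After rescaling this is \eqref{eq:wei}, and Theorem~\ref{thm:wei} gives \eqref{eq:ED}.

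Conversely, assume \eqref{eq:ED}. Fix an interval $J$ with $|J|\leq1$ and a point $\bar y\in J$, and set $\mathcal H=i(u-u(\bar y))+\nu(1-\partial_y^2)$. Up to a phase, $\e^{-t\mathcal H}$ is the evolution of the mode $k=1$. The identity $g=\int_0^\infty\e^{-t\mathcal H}\mathcal Hg\dd t$ gives $\norm{\mathcal Hg}_{L^2}\gtrsim\nu^{\alpha/(\alpha+2)}\norm g_{L^2}$. Taking for $g$ a fixed bump function rescaled to $J$, we obtain
\[
\osc_Ju\geq c\nu^{\frac\alpha{\alpha+2}}-C\nu|J|^{-2}.
\]
With $\nu=(a|J|)^{\alpha+2}$, the right-hand side is $(ca^\alpha-Ca^{\alpha+2})|J|^\alpha$. We choose $a>0$ small.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:s}]
All the rates involved are decreasing on $[3,\infty)$. The mixing estimates in (1a), (2a) and (3) thus follow from \eqref{eq:reduce} and Propositions~\ref{prop:upper} and~\ref{prop:gamma}. Proposition~\ref{prop:ED} gives \eqref{eq:ED} in (2a) and (3). Parts (1b) and (2b) follow from Propositions~\ref{prop:lower} and~\ref{prop:ED}. The lower bound in (3) follows from Proposition~\ref{prop:gamma}, \eqref{eq:level} and \eqref{eq:cos}.

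Proposition~\ref{prop:upper}(2) and \eqref{eq:reduce} give \eqref{eq:vdc}, and \eqref{eq:mixs} for $s>1/2$. For $s\leq1/2$ we interpolate between the case $s=3/4$ and the conservation of the $L^2$ norm. Optimality follows from \eqref{eq:cos} and \eqref{eq:scaling} when $s<1$. When $s>1$ it follows from \eqref{eq:cos} and \eqref{eq:level} with $\gamma=r$, whose hypothesis holds for every $u\in C^\alpha(\T)$.
\end{proof}

\section{Besov and generic shear flows}

\subsection{Proof of Theorem~\ref{thm:besov}(1)}
The lower bound is \eqref{eq:scaling}. For the construction we allow jumps, which lets us use much smoother densities, namely B-splines with their classical refinement relation. Fix an integer $P$ with $P^{r-1}\geq2N$, and define probabilities $a_j$ by
\[
\sum_{j=0}^{N(P-1)}a_jz^j=\Big(\frac{1+z+\dots+z^{P-1}}P\Big)^N.
\]
The only interval of level $0$ is $[0,2\pi]$. Cut each interval of level $m$ into pieces of relative lengths $a_j$, and put $g_{m+1}=j$ on the $j$-th piece. Cut each piece into the least number of equal intervals of length at most $2\pi P^{-(m+1)r}$. These are the intervals of level $m+1$. We define the bounded function
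\[
u=\sum_{m\geq1}P^{-m}g_m.
\]
The number $n_m$ of intervals of level $m$ satisfies $n_{m+1}\leq NPn_m+P^{(m+1)r}$, so $n_m\leq2P^{mr}$ by induction. Hence
\[
\norm{\Delta_hu}_{L^1}\lesssim\sum_mP^{-m}\min\{1,hP^{mr}\}\lesssim h^\alpha,
\]
that is, $u\in B^\alpha_{1,\infty}(\T)$.

On an interval $I$ of level $m$, the functions $g_1,\dots,g_m$ are constant. With respect to normalized Lebesgue measure on $I$, the later ones are independent with law $(a_j)$. So, up to a constant, $P^mu$ is distributed on $I$ as a sum of $N$ independent uniform variables on $[0,1]$. It follows that $|\int_I\e^{itu}|\leq|I|\min\{1,(2P^m/t)^N\}$.

Up to a null set, $[0,y]$ is a disjoint union of intervals of levels $m\geq1$, where those of level $m$ lie in a single interval of level $m-1$. Since $N>r$,
\[
\norm F_{L^\infty}\lesssim\sum_mP^{-mr}\min\{1,(P^m/t)^N\}\lesssim t^{-r}.
\]
We conclude by \eqref{eq:ibp} and \eqref{eq:reduce}.\qed

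\subsection{Proof of Theorem~\ref{thm:besov}(2)}
A Borel subset of a Banach space is prevalent if some compactly supported probability measure gives full mass to each of its translates. Let $t_n=2^{n\alpha}/n$. By \eqref{eq:cos}, it suffices to show that the Borel set of $u\in B^\alpha_{p,q}$ with
\begin{equation}\label{eq:generic}
\Big|\int_\T\e^{it_nu}\dd y\Big|\geq n^{-5}2^{-n/2}\qquad\text{for all large }n
\end{equation}
is prevalent.

Let $\mathcal D_n$ be the partition of $[0,2\pi]$ into $2^n$ equal intervals, and let $\Lambda_J$ be the symmetric tent function of height $1$ on $J$. With independent uniform signs $\xi_J$, define
\[
\Xi=\sum_{n\geq1}\Xi_n,\qquad\Xi_n=n^{-2}2^{-n\alpha}\sum_{J\in\mathcal D_n}\xi_J\Lambda_J.
\]
Interpolation between $L^\infty$ and $W^{1,\infty}$ gives $\norm{\Xi_n}_{B^\alpha_{\infty,1}}\lesssim n^{-2}$. Recall that $B^\alpha_{\infty,1}\subset B^\alpha_{p,q}\subset B^\alpha_{1,\infty}$. The series thus converges in $B^\alpha_{p,q}$ uniformly in the signs, and the law of $\Xi$ has compact support. We fix $u\in B^\alpha_{p,q}$ and show that $u+\Xi$ satisfies \eqref{eq:generic} almost surely.

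Condition on all signs except those of $\mathcal D_n$. Put $v=u+\Xi-\Xi_n$, and let $v_J$ be its mean on $J$. Since $v$ is bounded in $B^\alpha_{1,\infty}$ uniformly in $n$ and in the signs,
\[
\sum_{J\in\mathcal D_n}\int_Jt_n|v-v_J|\dd y\lesssim t_n2^{-n\alpha}=\frac1n.
\]
For large $n$, at least half of the $J\in\mathcal D_n$ therefore satisfy $\int_Jt_n|v-v_J|\leq|J|/8$. We have
\[
\int_\T\e^{it_n(u+\Xi)}\dd y=a+i\sum_{J\in\mathcal D_n}\xi_Jb_J,\qquad b_J=\int_J\e^{it_nv}\sin(n^{-3}\Lambda_J)\dd y,
\]
where $a$ and the $b_J$ do not depend on the signs of $\mathcal D_n$. For the intervals just selected,
\[
|b_J|\geq\int_J\sin(n^{-3}\Lambda_J)\dd y-\tfrac18n^{-3}|J|\geq\tfrac18n^{-3}|J|.
\]
Passing to real or imaginary parts, we obtain at least $2^{n-2}$ real coefficients of modulus $\gtrsim n^{-3}2^{-n}$.

We now use Erd\H{o}s's form of the Littlewood--Offord lemma \cite{Erd}. If $m$ coefficients of a real sum with independent uniform signs have modulus at least $b$, then the sum lies in any given interval of length $b$ with probability $O(m^{-1/2})$. Hence
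\[
\mathbb P\Big(\Big|\int_\T\e^{it_n(u+\Xi)}\dd y\Big|<n^{-5}2^{-n/2}\Big)\lesssim\big(1+n^{-2}2^{n/2}\big)2^{-n/2}.
\]
This is summable in $n$, and the Borel--Cantelli lemma completes the proof.\qed

\end{document}
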